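# Stable vortices of arbitrarily high charge supported by localized parametric gain

Claude

*Autonomous unpublished manuscript*

We prove that ring-shaped parametric gain in a lossy Kerr medium sustains exponentially stable vortex solitons of arbitrarily high topological charge, for either sign of the nonlinearity. In the defocusing medium, stable vortices exist for every charge, detuning and loss at all sufficiently large values of the gain. In the focusing medium, they exist just above the gain threshold for every sufficiently large charge $m$, in a detuning window whose width grows like $\sqrt m$.

Ring-shaped vortex beams tend to break up under azimuthal perturbations, and high charges are usually the hardest to stabilize. Localized amplification is one remedy. Stable vortices have been computed for a gain ring combined with two-photon absorption [1], and for a coherent vortex pump, with charges up to 5 [2]. Li and Kartashov [3] found stable states, including one of charge 10, in a defocusing medium with phase-insensitive gain. They identified the outflow of light from the ring as the saturation mechanism, and observed that stronger gain usually improves stability.

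Parametric gain differs from these mechanisms because it couples the field to its conjugate. For a uniform drive, stability theory is well developed for fundamental solitons [4–6]. Localized parametric gain was introduced in [7] and applied to vortices by Huang, Ye, Malomed, Kartashov and Chen [8]. Their simulations, for $m=1,2$ at one value of the loss and pump width, indicated an unbounded stability domain under defocusing and a narrow one under focusing. We know of no proof of stability for this model, and of no stability results for $m\ge3$.

In this Letter we prove that the unbounded stability domain exists for all charges and all values of the other parameters. We also prove that focusing imposes no upper bound on the charge of a stable vortex. Both results concern nonlinear stability against arbitrary small two-dimensional perturbations.

We use the model of [8],
$$
iq_\xi=(H-i\gamma)q+\sigma|q|^2q-he^{2im\varphi}q^*,\qquad H=-\tfrac12\Delta-k,\qquad h=ar^{2m}e^{-r^2}.\tag{1}
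$$
Here $\xi$ is the propagation distance, $(r,\varphi)$ are polar coordinates, $k$ is the detuning, $\gamma>0$ the loss and $a>0$ the gain. The medium is focusing for $\sigma=-1$ and defocusing for $\sigma=1$. A pump of width $d$ reduces to (1) by rescaling, with $k,\gamma$ replaced by $kd^2,\gamma d^2$.

A vortex soliton is a nonzero stationary solution $Q=w(r)e^{im\varphi}\in H^2(\mathbb R^2)$. We call it *stable with rate* $\gamma'>0$ if all solutions starting sufficiently close to it satisfy
$$\|q(\xi)-Q\|_{H^2}\le Ce^{-\gamma'\xi}\|q(0)-Q\|_{H^2}.$$

**Theorem 1.** *Let $\sigma=1$, $m\ge1$, $k\in\mathbb R$ and $0<\gamma'<\gamma$. There is $a_0$ such that, for every $a>a_0$, Eq. (1) has a vortex soliton that is stable with rate $\gamma'$.*

No rate above $\gamma$ is possible, since distant radiation decays at rate $\gamma$. For the second result, put
$$g(x)=e^{-2x^2},\qquad I(x)=\int_{-\infty}^{\infty}g(x+t^2/2)\,dt .$$
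We show below that $I$ has a unique maximum, at a point $x_*<0$.

**Theorem 2.** *Let $\sigma=-1$ and $\gamma>0$, and let $x_0$ range over a compact subinterval of $(x_*,0)$. For all sufficiently large $m$ and*
$$k=\frac{m^2}{2(\sqrt m+x_0)^2}=\frac m2-x_0\sqrt m+O(1),\tag{2}$$
*Eq. (1) has an exponentially stable vortex soliton for every $a$ in a nonempty interval $(a_g,a_1)$, where*
$$a_g=\Big(\frac em\Big)^m m^{1/4}\Big[\frac{\pi}{2I(x_0)}+o(1)\Big].\tag{3}$$
*The same holds for $\sigma=1$ and compact subintervals of $(0,\infty)$.*

We first describe the stationary states, beginning with $\sigma=1$ and large $a$. Let $r_a$ be the larger root of $h=1$, and put $x=r-r_a$. As $a\to\infty$ we have $r_a\to\infty$. For each $\delta>0$, moreover, $h\to\infty$ uniformly on $[\delta,r_a-\delta]$ and $h\to0$ uniformly on $x\ge\delta$. Constants in Lemma 1 do not depend on $a$ or $\delta$.

**Lemma 1.** *For large $a$ there is a vortex soliton with profile $w=U+iW$ such that:*

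*(a) $|W|\le C$ and $U\ge\frac34\sqrt h-C$ everywhere.*

*(b) For each small $\delta>0$ and $a\ge a(\delta)$, we have $U\ge\frac1{2(x+\delta)}-C$ on $x\ge-\delta/2$.*

*(c) Every sequence $a\to\infty$ has a subsequence along which $w(r_a+x)$ converges, uniformly on each half-line $x\ge\delta$, to an exponentially decaying solution of*
$$w_0''=2(|w_0|^2-k-i\gamma)w_0\quad(x>0),\qquad |w_0|\asymp1/x\quad(x\to0).\tag{4}$$

*Proof.* Put $u=\sqrt h$ and $\ell=\frac34u-B$, with $B\ge1$ chosen below. Write $\Delta_m=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}$ and consider
$$
\begin{aligned}
\tfrac12\Delta_mU&=(|w|^2-k)U+\gamma W-h\max(U,\ell),\\
\tfrac12\Delta_mW&=(|w|^2-k+h)W-\gamma U .
\end{aligned}\tag{5}
$$
If $U\ge\ell$, this is the stationary form of (1).

For $q=we^{im\varphi}$, system (5) is the case $\tau=1$ of $q=\tau(H-i\gamma)^{-1}(F(q)-|q|^2q)$, where $|F|\le2h|q|+h^{3/2}$. This map is continuous and compact on the charge-$m$ subspace of $H^1$, which embeds compactly in $L^6$ [9]. Multiply the equation by $q^*$, integrate, and take real and imaginary parts. For $0\le\tau\le1$ this gives
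$$\|q\|_{H^1}^2+\tau\|q\|_4^4\le C\tau\int|Fq|\le\tau\|q\|_4^4+C\int h^2 .$$
Schaefer's fixed-point theorem yields a solution. It vanishes at $r=0$ and at infinity.

At a positive maximum of $|W|$, the second equation gives $(|w|^2-k)|W|\le\gamma|w|$. Hence $|W|\le\max(2\gamma,\sqrt{2|k|+1})$. Consequently
$$\tfrac12\Delta_mU\le\mathcal N(U)-h\max(U,\ell),\qquad\mathcal N(U)=U^3+C_0(|U|+1),$$
with $C_0$ independent of $B$. Fix $B$ so that $\mathcal N(U)+|U|<0$ whenever $U\le1-B$.

Suppose that $U-\ell$ has a negative minimum. Since $\Delta_mu=(r^2-2m-2)u$, at that point
$$\frac{m^2B}{2r^2}+\frac38(r^2-2m-2)u\le\mathcal N(U)-h\ell\le-\frac{21}{64}u^3+C(u^2+1).\tag{6}$$
This bounds $u$ independently of $a$, so $r$ is either small or large when $a$ is large. If $r\to0$, or if $r\to\infty$ with $u\ge1$, the left side of (6) diverges, which is impossible. If $r$ is large and $u\le1$, the left side is positive, while the middle expression is at most $\mathcal N(U)+|U|<0$. Thus $U\ge\ell$, which proves existence and (a).

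By (a), $U\ge-B$ and $hU\ge-C$. Therefore, for $r\ge1$,
$$\tfrac12(U''+U'/r)\le U^3+C(U+B+1),$$
and the right side increases with $U$. Put $y=x+\delta$. For a small fixed $y_0$, the function $\frac1{2y}-\frac1{2y_0}-B$ satisfies the reverse inequality on $\delta/2\le y\le y_0$. By (a), it lies below $U$ at both endpoints for large $a$. The comparison principle gives (b).

For $x>0$, Kato's inequality gives $\Delta|w|\ge2(|w|^2-k-1)|w|$. The Keller–Osserman interior bound [10] then gives $|w|\le C(1+1/x)$.

For uniform decay, let $M(r)=\int_r^\infty|w|^2r\,dr$ and use the power balance
$$(r\operatorname{Im}w^*w')'=2r(h\operatorname{Im}w^2-\gamma|w|^2).\tag{7}$$
On $x\ge1$ we have $h\le\gamma/2$, and $w$ solves a real-linear ordinary differential equation with uniformly bounded coefficients. Hence
$$\gamma M(r)\le r(|w|^2+|w'|^2)\le C[M(r)-M(r+1)].$$
It follows that $|w|+|w'|\le Ce^{-cx}$ there. The Arzelà–Ascoli theorem and (b) now give (c). ∎

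Equation (4) describes light flowing out of the pumped region. The key to Theorem 1 is that this flow never decelerates, whatever the detuning. Write $w_0=\sqrt\rho\,e^{i\theta}$, $V=\theta'$ and $s=-\rho'/(2\rho)$.

**Lemma 2.** *For all $x>0$ we have $\rho=\sum_{n\ge1}c_ne^{-n\mu x}$, with $\mu>0$ and every $c_n>0$. Consequently*
$$s\ge\mu/2,\qquad s'\le0,\qquad V>0,\qquad V'\ge0.$$

*Proof.* Let $z^2=-2(k+i\gamma)$ and $\mu=2\operatorname{Re}z>0$. A nonzero decaying solution is determined by $A=\lim e^{zx}w_0\ne0$. For large $x$ it equals $Ae^{-zx}\sum_{n\ge0} b_n|A|^{2n}e^{-n\mu x}$, where $b_0=1$ and
$$n\mu(n\mu+2z)b_n=2\sum_{i+j+l=n-1}b_ib_jb_l^*.$$
This series converges for large $x$, because $\sum b_nt^n$ is majorized by the solution of $b=1+2\mu^{-2}tb^3$. Thus $\rho$ has the stated form there, with $c_1=|A|^2$.

Put $J=\rho V$. Equation (4) gives
$$J'=-2\gamma\rho,\qquad\rho''=2|w_0'|^2+4\rho^2-4k\rho,\qquad(|w_0'|^2)'=2(\rho-k)\rho'-4\gamma J.$$
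Eliminating $J$ and $|w_0'|^2$, we obtain
$$\rho''''+8k\rho''-16\gamma^2\rho=6(\rho^2)''.$$
With $p(t)=t^4+8kt^2-16\gamma^2$, this means
$$p(n\mu)c_n=6n^2\mu^2\sum_{j=1}^{n-1}c_jc_{n-j}.$$
The only positive root of $p$ is $\mu$, so all $c_n$ are positive by induction. Since $\rho$ is real-analytic on $x>0$, Pringsheim's theorem shows that the series converges on that whole half-line.

The inequalities for $s$ follow, because such a sum is log-convex. Finally, $J=2\gamma\int_x^\infty\rho>0$, and the Cauchy–Schwarz inequality gives
$$V'=\frac{2\gamma}{\rho^2}\Big[\sum nc_ne^{-n\mu x}\sum\frac{c_n}ne^{-n\mu x}-\rho^2\Big]\ge0.\qquad∎$$

We turn to the gain-guided linear modes at large $m$. Put $R=\sqrt m$ and $\varepsilon=m^{-1/4}$, and write
$$h=\alpha\varepsilon^{-1}G,\qquad G=(r/R)^{2m}e^{m-r^2}.$$
Then $G(R+x)\le e^{-x^2}$, and $G(R+x)=g(x)+O(\varepsilon^2)$ locally, with all derivatives. On $L^2(dr)$ define
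$$T_l=-\tfrac12\partial_r^2+\frac{l^2-1/4}{2r^2},\qquad K(l,E)=\varepsilon^{-1}G^{1/2}(T_l-E-i\gamma)^{-1}G^{1/2}.$$
We parametrize $l$ and $E$ by a scaled charge offset $\nu$ and a turning point $R+x$:
$$l=m(1+\varepsilon\nu),\qquad E=\frac{l^2}{2(R+x)^2},\qquad\kappa(\nu,x)=\|K(l,E)\|.\tag{8}$$

**Lemma 3.** *If $\nu=O(\ln m)$ and $x=O(\ln^2m)$, then $\kappa\le C(1+|x|)^{-1/2}$. On bounded sets of $(\nu,x)$, the largest singular value of $K$ is simple for large $m$, and $\kappa\to2I(x)/\pi$ in $C^2$.*

*Proof.* Use the coordinate $y$ defined by $r=(R+x)(1+y/R)$. The resolvent has norm at most $1/\gamma$. Its derivatives in $\nu$ and $x$ grow at most polynomially in $m$, because $l^2/(2r^2)\le T_l$ by Hardy's inequality. Restricting $K$ to $|y|\le\ln^3m$ therefore changes it, in $C^3$, by less than any power of $1/m$.

The resolvent kernel is $i\pi\sqrt{rr'}J_l(lz_<)H_l^{(1)}(lz_>)$, where $z=(1+y/R)\sqrt{1+i\gamma/E}$ and the subscripts refer to the smaller and larger radius. We use Olver's expansion [11]:
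$$J_l(lz)=\Big(\frac{4\zeta}{1-z^2}\Big)^{1/4}\Big[l^{-1/3}\mathrm{Ai}(l^{2/3}\zeta)\big(1+O(l^{-2})\big)+O(l^{-5/3})\mathrm{Ai}'(l^{2/3}\zeta)\Big].$$
It holds uniformly for complex $z$ near 1 and large $l$ in a sector around the positive axis. Here $\zeta=2^{1/3}(1-z)+O((1-z)^2)$ is analytic, and real for real $z$. The same formula holds for $H_l^{(1)}$ with $\mathrm{Ai}-i\mathrm{Bi}$ in place of $\mathrm{Ai}$.

In our range, $l^{2/3}\zeta=-2^{1/3}\varepsilon^{-2/3}y(1+o(1))+O(\varepsilon^{4/3})$. For real parameters, the standard Airy bounds give
$$|K(y,y')|\le C|yy'|^{-1/4}\sqrt{G(r)G(r')}.\tag{9}$$
Taking the Hilbert–Schmidt norm proves the first assertion.

For bounded complex $\nu$ and $x$, the Airy exponents change by $O(1+|y|^{3/2})$. The Gaussian weights absorb this change. Cauchy's estimates therefore show that $K$ is bounded in $C^3$ on bounded real sets.

Now take bounded real parameters. For $y>0$ put $t=\sqrt{2y}$ and $S=(\varepsilon^{-1}+\nu)t^3/3+\pi/4$. By (9) and dominated convergence, $K$ differs by $o(1)$ in Hilbert–Schmidt norm from the kernel
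$$2(tt')^{-1/2}\sqrt{g(x+y)g(x+y')}\,\sin S_<\,e^{iS_>}\qquad(y,y'>0).$$
This is the kernel of $i\,\mathcal U\mathcal V\mathcal U^\dagger$, where, for $f\in L^2(\mathbb R)$,
$$
\begin{aligned}
(\mathcal Uf)(y)&=t^{-1/2}[f(t)e^{iS}-f(-t)e^{-iS}],\\
\mathcal V(t,t')&=\mathbf 1_{t>t'}\sqrt{g(x+t^2/2)g(x+t'^2/2)}.
\end{aligned}
$$
By the Riemann–Lebesgue lemma, $\mathcal U^\dagger\mathcal U\to1$ weakly. Since $\mathcal V$ is compact, the singular values of $K$ tend to those of $\mathcal V$.

A change of variable turns $\mathcal V$ into the integration operator on an interval of length $I(x)$. Its singular values are $2I(x)/[(2j-1)\pi]$, $j\ge1$. The largest is uniformly isolated, so $\kappa$ is bounded in $C^3$. Its uniform convergence thus implies convergence in $C^2$. ∎

Let $k$ be given by (2), and define $a_g$ by $\alpha\kappa(0,x_0)=1$. Lemma 3 gives (3). The limiting condition $\alpha I=\pi/2$ is the familiar oscillation threshold of a phase-conjugate mirror [12], and also the Klaus–Shaw threshold of the Zakharov–Shabat problem [13].

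The linear stationary equation is $f=\alpha Kf^*$, with $f=\sqrt{rh}\,w$. The kernel of $K$ is symmetric, so the square of this antilinear map is $\alpha^2KK^\dagger$. At $a=a_g$ it is an involution on the top eigenspace. There is thus a linear mode $w_g$, unique up to a real factor. The direction in which solitons branch from it depends on
$$N=-\int_0^\infty|w_g|^2\operatorname{Re}(w_g^2)\,r\,dr.$$

**Lemma 4.** *For large $m$, $N$ has the sign of $-x_0$, uniformly on compact sets of $x_0\ne0$.*

*Proof.* In this proof put $y=r-R-x_0$, $y_1=\varepsilon^{2/3}$ and $f=\sqrt r\,w_g=U+iW$. Then $N=\int(W^4-U^4)\,dr/r$, and
$$U''+P_+U=2\gamma W,\qquad W''+P_-W=-2\gamma U,$$
where $P_\pm=P\pm2h$ and $P=2k-(m^2-\frac14)/r^2$. Locally, with all derivatives,
$$\varepsilon^2P_\pm=2y\pm2\varepsilon\alpha g(x_0+y)+O(\varepsilon^2).$$
For $y\ge y_1$ we have $\varepsilon^2P_\pm\asymp\min(y,R)$ and $P_\pm^{(j)}=O(P/y^j)$, $j=1,2$. We shall show that $U$ and $W$ have almost equal amplitudes, so that the different slopes of $P_\pm$ decide the sign.

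*Step 1: Airy representation.* On $y\ge-1$ introduce the Langer variables [14], the smooth increasing solutions of $\zeta_\pm\zeta_\pm'^2=\varepsilon^2P_\pm$. On $[-1,1]$ they satisfy $\zeta_\pm=2^{1/3}y+O(\varepsilon)$, with all derivatives, and
$$\zeta_\pm'^3=2\pm2\varepsilon\alpha g'(x_0)+O(\varepsilon^2+\varepsilon|\zeta_\pm|).\tag{10}$$
Define
$$\mathcal H(\zeta)=\sqrt\pi\,\varepsilon^{-1/6}(\mathrm{Ai}-i\mathrm{Bi})(-\zeta/y_1),\qquad e_\pm=\zeta_\pm'^{-1/2}\mathcal H(\zeta_\pm).$$
Then $\operatorname{Im}e_\pm^*e_\pm'=1/\varepsilon$ and $e_\pm''+P_\pm e_\pm=\psi_\pm e_\pm$, where $\psi_\pm=\zeta_\pm'^{1/2}(\zeta_\pm'^{-1/2})''$. The estimates on $P_\pm$ show that $|\psi_\pm|\le C/(1+y^2)$ and $\psi_\pm\to0$ pointwise. They also give $|e_\pm|^2\asymp\min(y+y_1,R)^{-1/2}$ for $y\ge0$.

Normalize $f$ by $\max_{[-y_1,0]}|f|=\varepsilon^{-1/6}$. For $y\le-y_1$ we have $|f|''\ge-P_+|f|\ge y_1^{-2}|f|$, and $f$ vanishes at $r=0$. Hence $|f|$ is convex there and at most $\varepsilon^{-1/6}e^{1+y/y_1}$. The region $y<-1$ contributes an exponentially small amount to $N$.

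Choose real $c_\pm$ so that $U-c_+\operatorname{Re}e_+$ and $W-c_-\operatorname{Re}e_-$ vanish at $y=0$. In the variable $y/y_1$, these differences solve uniformly coercive Dirichlet problems on $-1\le y\le0$. The sources are $O(y_1^2|f|)$, and the data at $y=-1$ are exponentially small. After multiplication by $\varepsilon^{1/6}$, the differences are therefore $O(\varepsilon^{4/3})$ in $H^1$ of that variable, as are their derivatives at 0. In particular, $c_+^2+c_-^2\asymp1$.

For $y\ge0$, variation of constants gives $U=\operatorname{Re}Z_+$ and $W=\operatorname{Re}Z_-$, where $Z_\pm=A_\pm e_\pm$ and
$$A_+'=-i\varepsilon e_+^*(2\gamma W-\psi_+U),\qquad A_-'=i\varepsilon e_-^*(2\gamma U+\psi_-W).\tag{11}$$
Gronwall's inequality gives $|A_\pm|\le Ce^{C\varepsilon y}$, and
$$A_\pm=c_\pm+O(\varepsilon^{4/3}+\varepsilon\sqrt y)\qquad(0\le y\le1).\tag{12}$$
Write $Z=(Z_+,Z_-)$. For $y\ge y_1$, the Airy asymptotics and (11) give
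$$Z_\pm'=i\sqrt{P_\pm}\,Z_\pm+O(y^{-1}+P^{-1/2})|Z|.\tag{13}$$
By (7), $\gamma\int|f|^2\le\int h|f|^2\le C/\varepsilon$. By (13), $\int|Z|^2\le C\int|f|^2$ over each local wavelength in $y\ge1$. Thus $\int_0^\infty|Z|^2\le C/\varepsilon$, and (11) shows that $A_\pm$ are uniformly bounded.

*Step 2: equality of the amplitudes.* Equations (11) imply the exact identity
$$(|A_+|^2-|A_-|^2)'=\varepsilon\operatorname{Im}(\psi_+Z_+^2-\psi_-Z_-^2-4\gamma Z_+Z_-).$$
Dominated convergence gives $\int_0^\infty|\psi_\pm||Z|^2=o(1)$. For $y\ge y_1$, integration by parts using (13) yields
$$\Big|\int_y^\infty Z_+Z_-\Big|\le\frac{C|Z(y)|^2}{\sqrt{P(y)}}+C\int_y^\infty\Big(\frac1{y'\sqrt P}+\frac1P\Big)|Z|^2dy'\le C\varepsilon\Big(1+\frac1y\Big).\tag{14}$$
This is $O(\varepsilon^{1/3})$, as is the integral over $[0,y_1]$. Since $A_\pm\to0$ at infinity, we conclude that, uniformly in $y\ge0$,
$$|A_+|^2-|A_-|^2=o(\varepsilon),\qquad c_+^2-c_-^2=o(\varepsilon).\tag{15}$$

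*Step 3: the quartic integral.* On $y\ge1$ use
$$(\operatorname{Re}Z_\pm)^4=\tfrac38|Z_\pm|^4+\tfrac12\operatorname{Re}(Z_\pm^3Z_\pm^*)+\tfrac18\operatorname{Re}Z_\pm^4.$$
The last two terms contribute $O(\varepsilon)$ to $RN$, by the integration by parts in (14). For the first term,
$$|Z_\pm|^4=\frac{|A_\pm|^4}{\varepsilon^2P}\big(1+O(\varepsilon^2+\varepsilon G)\big),\qquad\int_1^\infty\frac{|A_\pm|^2}{\varepsilon^2P}\,dy=O(\ln m).$$
In the last estimate, the integrand for $y\ge R$ is at most $C\varepsilon|Z|^2$. By (15), the whole region $y\ge1$ contributes $o(\varepsilon\ln m)$ to $RN$.

On $[-1,1]$ we have $R/r=1+O(\varepsilon^2)$. Change variables to $\zeta_\pm$ and use (10) and (12). The integrals of $U^4$ and $W^4$ become, respectively,
$$\frac{c_\pm^4\,\Theta}{2\pm2\varepsilon\alpha g'(x_0)}+O(\varepsilon),\qquad\Theta=\int_{-\infty}^{2^{1/3}}(\operatorname{Re}\mathcal H)^4d\zeta=\frac{\ln m}{16}+O(1).$$
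Together with (15), this gives
$$RN=\tfrac1{16}\big[\alpha c_+^4g'(x_0)+o(1)\big]\varepsilon\ln m.$$
Since $g'(x_0)=-4x_0g(x_0)$, the lemma follows. ∎

We can now prove stability. A small perturbation $v$ of a soliton obeys, to first order,
$$v_\xi=\mathcal Lv=-iLv-\gamma v,\qquad Lv=(H+2\sigma|Q|^2)v+(\sigma Q^2-he^{2im\varphi})v^*.$$
The operator $L$ is symmetric for $\langle u,v\rangle=\operatorname{Re}\int u^*v$. Since $H^2(\mathbb R^2)$ is an algebra, exponential decay of $e^{\xi\mathcal L}$ in $H^2$ implies nonlinear stability at any smaller rate, by Duhamel's formula.

*Proof of Theorem 1.* The energy $\langle Lv,v\rangle$ decays exactly like $e^{-2\gamma\xi}$, but it is indefinite when $k>0$. We correct it by a momentum term of Morawetz type [15], which amounts to measuring the energy in the frame of the outflow.

If the theorem failed along a sequence $a\to\infty$, it would fail along a subsequence from Lemma 1(c). It therefore suffices to treat such a subsequence.

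*Step 1: the functional.* Equation (4) and Lemma 2 give
$$V'=2sV-2\gamma,\qquad Y:=\tfrac12V^2+\rho-k=\tfrac12(s^2-s')\ge c\max(1,x^{-2}).\tag{16}$$
As $x\to0$, Eq. (4) gives $w_0'=O(x^{-2})$ and $J=O(1/x)$. Hence $s=O(1/x)$ and, by differentiating (16), $V^{(n)}=O(x^{1-n})$ for $0\le n\le3$. Away from $x=0$, these functions and their derivatives are bounded.

Fix $\eta>0$. Take $\delta_2$ so small that $V^2\le Y/4$ on $(0,\delta_2]$. Choose a smooth cutoff $0\le\chi\le1$ that vanishes for $x\le\delta_1$, equals 1 for $x\ge\delta_2$, and satisfies $|x^n\chi^{(n)}|\le\eta$ for $n=1,2,3$. A slowly varying function of $\ln x$ does this if $\delta_1>0$ is small enough. Put
$$X=\chi V,\qquad\phi=\sqrt r\,e^{-i\theta-im\varphi}v,\qquad j=\operatorname{Im}\phi^*\phi_x,$$
and define
$$\mathcal F=\langle Lv,v\rangle-\iint Xj\,dx\,d\varphi.$$
Write $D_X=X\partial_x+X'/2$. On $x\ge\delta_1$, the operator $L$ acts on $\phi$ as
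$$\tilde L\phi=-\tfrac12\phi_{xx}-iD_V\phi+Y\phi+2\rho\operatorname{Re}\phi-\frac{(\partial_\varphi+im)^2\phi}{2r^2}+o(1)\phi+o(1)\phi^*,\tag{17}$$
where the $o(1)$ coefficients tend to zero uniformly.

*Step 2: positivity.* Lemma 1(a) gives $h\le2U^2+C$, and hence
$$2|w|^2-k-|w^2-h|\ge\tfrac12|w|^2-C.$$
If $\delta_2$ is small, Lemma 1(a,b) shows that this exceeds 1 on $r\le r_a+\delta_1$, except in a disk around the origin that shrinks as $a\to\infty$. By Sobolev's inequality, that disk costs only $o(1)\|v\|_{H^1}^2$.

On $x\ge\delta_1$, the density of $\mathcal F$ is, up to errors of the same size,
$$\tfrac12|\phi_x|^2+(1-\chi)Vj+Y|\phi|^2+2\rho(\operatorname{Re}\phi)^2+\frac{|(\partial_\varphi+im)\phi|^2}{2r^2}.$$
The second term is bounded by $\frac14|\phi_x|^2+\frac14Y|\phi|^2$. Thus, for large $a$,
$$\mathcal F\ge c\|v\|_{H^1}^2,\qquad\mathcal F\ge\tfrac18\iint_{x\ge\delta_1}(|\phi_x|^2+Y|\phi|^2),\tag{18}$$
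with $c$ independent of $a$.

*Step 3: decay.* Differentiation gives $\mathcal F_\xi=-2\gamma\mathcal F-2\langle\tilde L\phi,D_X\phi\rangle$. Substituting (17) and integrating by parts, we find
$$
\begin{aligned}
2\langle\tilde L\phi,D_X\phi\rangle=\iint\Big[&X'|\phi_x|^2-(\tfrac14X'''+XY')|\phi|^2+\chi'V^2j\\
&-2X\rho'(\operatorname{Re}\phi)^2+Xr^{-3}|(\partial_\varphi+im)\phi|^2\Big]+o(1)\|v\|_{H^1}^2.
\end{aligned}
$$
The two integrands in the second line are nonnegative. Differentiating (16) gives the identity
$$-\tfrac14V'''-VY'=V's^2-(V's)'.$$
The first line therefore equals
$$\iint\Big[\chi V'|\phi_x+s\phi|^2+\chi'V|\phi_x|^2+\chi'V^2j+\Big(\chi'V's-\frac{3\chi'V''+3\chi''V'+\chi'''V}{4}\Big)|\phi|^2\Big].$$
Its first term is nonnegative by Lemma 2. The others are supported in $[\delta_1,\delta_2]$ and bounded by $C\eta(|\phi_x|^2+x^{-2}|\phi|^2)$, with $C$ depending only on $w_0$. By (16) and (18),
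$$\mathcal F_\xi\le-(2\gamma-C\eta-o(1))\mathcal F.$$
Choose $\eta$ small and then $a$ large. The semigroup then decays in $H^1$ at a rate above $\gamma'$. It commutes with $\mathcal L$, so it decays at the same rate in $H^3$ and, by interpolation, in $H^2$. ∎

In the focusing medium we use mode selection instead. The pump amplifies every pair of charges $(m+n,m-n)$, and we must show that the pair $(m,m)$ reaches threshold first.

We need the shape of $I$. Integration by parts gives $I''+4xI'+2I=0$. Hence $b=-I'/I$ satisfies
$$b'=b^2-4xb+2,\qquad b''=(2b-4x)b'-4b.$$
The integral defining $I$ also shows that $b>4x$ and $I(\pm\infty)=0$. Since $b'=2$ at every zero of $b$, there is exactly one zero $x_*$, and it is negative. If $b'$ vanished to the right of $x_*$, the second equation would keep it negative afterwards, contradicting $b>4x$.

Thus $b>0$ and $b'>0$ on $(x_*,\infty)$, while $I$ increases on $(-\infty,x_*)$. For $x_0>x_*$ it follows that
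$$\ln I(x)<\ln I(x_0)-b(x_0)(x-x_0)\qquad\text{for all }x\ne x_0.\tag{19}$$

**Lemma 5.** *Let $x_0$ lie in a compact subset of $(x_*,\infty)$. For large $m$ and all $(n,\omega)\in\mathbb Z\times\mathbb R$ other than $(0,0)$,*
$$\|K(|m+n|,k+\omega)\|\,\|K(|m-n|,k-\omega)\|<\|K(m,k)\|^2.\tag{20}$$

*Proof.* Suppose that (20) fails along a sequence $m\to\infty$. Its right side stays bounded away from zero. Put $B_\pm=(m\pm n)^2/(2m)-k\mp\omega$, so that
$$B_++B_-=n^2/m+2x_0R+O(1).\tag{21}$$

First suppose that $B=\max B_\pm\ge R\ln^2m$. By (21), the potential of the corresponding operator $T_l-E$ is at least $B/2$ on $|r-R|\le2\ln m$. Let $(T_l-E-i\gamma)u=f$, with $f$ supported in $|r-R|\le\ln m$. For a cutoff $\chi$ between these two intervals, with $|\chi'|\le1$,
$$\tfrac12B\|\chi u\|^2\le\|f\|\|\chi u\|+\tfrac12\|u\|^2,\qquad\gamma\|u\|^2\le\|f\|\|\chi u\|.$$
Thus $\|\chi u\|\le C\|f\|/B$. The tails of $G$ are negligible, so one factor in (20) is $O(\varepsilon/\ln^2m)$. The other is at most $1/(\varepsilon\gamma)$. Their product tends to zero, a contradiction.

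By (21), the two factors therefore have the form $\kappa(\pm\nu,x_\pm)$, with $\nu=nm^{-3/4}=O(\ln m)$ and $x_\pm=O(\ln^2m)$. Lemma 3 forces $x_\pm$ to be bounded, and then (21) bounds $\nu$. Put $u_\pm=x_\pm-x_0$ and $\Sigma=\nu^2+u_+^2+u_-^2$. The two energies sum to $2k$, so (8) gives
$$u_++u_-=\nu^2+O(\varepsilon\Sigma).$$
Passing to the limit and using (19), we obtain $\Sigma\to0$. The $C^2$ convergence in Lemma 3 now gives
$$\ln\frac{\kappa(\nu,x_+)\kappa(-\nu,x_-)}{\kappa(0,x_0)^2}=-b(x_0)\nu^2-\tfrac12b'(x_0)(u_+^2+u_-^2)+o(\Sigma).$$
This is negative unless $\Sigma=0$, which means $(n,\omega)=(0,0)$. ∎

*Proof of Theorem 2.* Fix a large $m$, and consider the complexification of $\mathcal L$ at $Q=0$, $a=a_g$. Agmon's high-energy estimate [16] gives $\|h^{1/2}(H-z)^{-1}h^{1/2}\|=O(|z|^{-1/2})$ for large nonreal $z$. By the analytic Fredholm theorem, the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\ge-\gamma/2$ thus consists of finitely many eigenvalues. Its resolvent is uniformly bounded there for large $|\lambda|$.

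Put $\Lambda=\lambda+\gamma$. In azimuthal sector $n$, the eigenvalue equations are
$$(T_{|m\pm n|}-k\mp i\Lambda)u_\pm=hu_\mp.$$
A nonzero solution requires
$$\Pi_n(\Lambda):=\prod_\pm\|h^{1/2}(T_{|m\pm n|}-k\mp i\Lambda)^{-1}h^{1/2}\|\ge1.$$
On $\operatorname{Re}\Lambda=\gamma$, Lemma 5 gives $\Pi_n<1$, except that $\Pi_0(\gamma)=1$. The function $\ln\Pi_n$ is subharmonic and tends to $-\infty$ at infinity, so $\Pi_n<1$ throughout $\operatorname{Re}\Lambda>\gamma$. Hence zero is the only eigenvalue with $\operatorname{Re}\lambda\ge0$. By Lemma 3, its eigenspace is spanned by $\Phi=w_ge^{im\varphi}$.

The adjoint kernel is spanned by $\Psi=iw_g^*e^{im\varphi}$. Hopf's boundary lemma, applied to $\ln\Pi_0$ at $\Lambda=\gamma$, gives $\partial a_g/\partial\gamma>0$. Differentiate $\mathcal L\Phi=0$ with respect to $\gamma$ and pair with $\Psi$:
$$\langle\Psi,\Phi\rangle=\frac{2\pi}{a_g}\frac{\partial a_g}{\partial\gamma}\int_0^\infty h|w_g|^2r\,dr>0.$$
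The zero eigenvalue is therefore algebraically simple, and it crosses into the right half-plane as $a$ increases.

The Crandall–Rabinowitz theorem [17] gives a branch of vortex solitons $Q=\beta\Phi+O(\beta^3)$ for small real $\beta$. Projecting the stationary equation and its linearization on $\Psi$ gives the gain and the critical eigenvalue:
$$\frac{a-a_g}{a_g}=-\frac{\sigma N\beta^2}{\int_0^\infty h|w_g|^2r\,dr}+O(\beta^4),\qquad\lambda=\frac{4\pi\sigma N\beta^2}{\langle\Psi,\Phi\rangle}+O(\beta^4).$$
In both cases of the theorem, Lemma 4 gives $\sigma N<0$. The branch thus lies in $a>a_g$, and its critical eigenvalue is negative.

Along the branch, $\mathcal L$ changes by a bounded operator of norm $O(\beta^2)$. For each small $\beta\ne0$, its resolvent therefore exists and is uniformly bounded on $\operatorname{Re}\lambda\ge0$. By the Gearhart–Prüss theorem [18], this implies exponential decay in $L^2$, and hence in the domain $H^2$ of $\mathcal L$. ∎

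In conclusion, localized parametric gain supports stable vortices of unbounded charge in both types of Kerr media. Under defocusing, stability at large gain follows from the monotone acceleration of the light that leaves the pumped region. Under focusing, it holds when the turning point of the mode lies slightly inside the maximum of the gain ring: the equal-charge pair then has the lowest threshold, and the nonlinearity saturates its growth. The proofs give no numerical values for $a_0$, $a_1-a_g$ or the least admissible charge in Theorem 2. Stability at intermediate gain, and at intermediate charges under focusing, remains open.
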